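# Convergent multi-channel effective-range expansion for long-range potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** For potentials that decay exponentially, apart from the centrifugal and Coulomb terms, the multi-channel Jost matrix is known to split into explicit momentum factors and single-valued analytic functions of the energy. We obtain such a factorization for potentials with a general multipole tail. The tail may couple channels with equal or different thresholds, may include a Coulomb term, and may be a factorially divergent series in $1/r$. Near a threshold, the usual powers of the momentum and the Coulomb Gamma function are replaced by functions of an energy-dependent matrix. This matrix and all the remaining factors have convergent Taylor series. As a consequence, at a neutral threshold the expansion of the Jost matrix in powers of $k$ and $\ln k$ converges on every sheet around the branching point. The factorial growth allowed for the tail cannot be replaced by any higher power of the factorial.

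PACS numbers: 03.65.Nk, 03.65.Ge, 34.10.+x

## 1. Introduction

Low-energy collisions are traditionally described by a few coefficients of the effective-range series [1],

$$k^{2\ell+1}\cot\delta_\ell(k)=\sum_{n\ge0}c_{\ell n}k^{2n},\tag{1}$$

which converges for small $k$ if the potential decays exponentially. Matrix versions of this series go back to Ross and Shaw [2]. Rakityansky and Elander [3] formulated the multi-channel problem in terms of the Jost matrix. They wrote its elements as explicit powers of the channel momenta times single-valued analytic functions of the energy, and expanded the latter in Taylor series. Later they included a pure Coulomb tail [4]. The short-range factorization has recently been re-examined in Ref. [5], and the left-hand cut due to the exchange of a massive particle has been built into a coupled-channel parametrization in Ref. [6].

These results do not cover inverse-power forces such as polarization, quadrupole and van der Waals interactions. For them Eq. (1) fails. Odd powers and logarithms of $k$ appear [7, 8], and dipole couplings produce non-integer or complex powers [9]. The leading terms of such expansions have been known since the 1960s.

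Exact representations exist for single-channel equations with special inverse-power tails [10–13] and for black-hole perturbations [14]. They involve an energy-dependent Floquet exponent, also called the renormalized angular momentum. Modified effective-range theory [15] allows more general tails, but leaves their threshold singularities inside the long-range Jost function. Gao's multi-channel quantum-defect theory [16] treats an anisotropic single-power tail and neglects its coupling between different thresholds. Convergent power-logarithmic expansions of resolvents have been proved for Bessel-type operators and for manifolds that are Euclidean at infinity [17]. We know of no exact factorization, and no proof of convergence, for a general coupled multipole tail.

In the present paper we obtain both. The rows of the Jost matrices that belong to a threshold turn out to be

$$e^{\pi\eta/2}\,G(\mp ik)\,(\mp2ik)^{-\Lambda(E)}\,\Gamma\big(\Lambda(E)\pm i\eta\big)^{-1}X(E),$$

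where $\eta$ is the Sommerfeld parameter and the matrices $G$, $\Lambda$, $X$ are holomorphic at the threshold. The precise statement is given at the end of Sec. 6.

The main obstacle is that decoupling the different thresholds generally produces divergent series in $1/r$, even if the original tail has a single term. Such series have no Floquet solutions in the ordinary sense. We show that near a given energy they can be reduced to polynomials, up to exponentially small errors.

The derivation uses several known ideas: Sibuya's block-diagonalization and the truncated Laplace transform [18, 19], normal forms of Birkhoff type for parameter-dependent systems (see Ref. [20]), and the extraction of connection coefficients from high-order terms of a series [21, 22]. We prove the versions needed here.

## 2. Multi-channel Schrödinger problem

With $\hbar=1$, the column $u$ of $N$ radial wave functions obeys

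$$u''=\big[U(r)-K^2\big]u,\qquad K=\mathrm{diag}(k_1,\dots,k_N),\qquad k_n=\sqrt{2\mu_n(E-E_n)},\tag{2}$$

where $\mu_n$ are the reduced masses and $E_n$ the thresholds. The matrix $U$ includes the centrifugal terms and is continuous at large $r$. We make three assumptions.

**(A)** There are matrices $C_p$ and constants $c,\lambda,r_0>0$ such that

$$\Big|U(r)-\sum_{p=1}^{n-1}\frac{C_p}{r^p}\Big|\le c\,\frac{n!}{(\lambda r)^n},\qquad r\ge r_0,\quad n=1,2,\dots\tag{3}$$

**(B)** The matrix $C_1=\mathrm{diag}(Z_1,\dots,Z_N)$ is real, and $(C_p)_{mn}=0$ unless $\mu_m=\mu_n$ and $Z_m=Z_n$.

**(C)** Near the energy under consideration, the regular solutions are spanned by the columns of an $N\times N$ matrix $\Phi(E,r)$ that is holomorphic in $E$, together with $\Phi'$.

Condition (A) says that $U$ has an asymptotic series of Gevrey order one. Since $e^{-\lambda r}\le n!/(\lambda r)^n$, it holds for every convergent multipole series plus an exponentially decaying remainder. It also admits divergent series.

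Condition (B) says that long-range forces do not change the masses or charges of the fragments. Exponentially decaying couplings are unrestricted. Condition (C) is the usual property of regular solutions, and nothing else about small distances will be used. The potentials of Refs. [3, 4] are the case where $C_2$ is purely centrifugal and $C_p=0$ for $p\ge3$.

We call the set of channels with given $\mu_n$ and $Z_n$ an *arrangement*. The channels of an arrangement that share a threshold form a *group*. A group has a single momentum $k$ and a single Sommerfeld parameter $\eta=Z/2k$.

## 3. Multi-channel Jost matrix

Multipole couplings transfer a growing closed-channel wave to the other channels. Asymptotic amplitudes should therefore be assigned only to bounded solutions.

Let $E$ be real and not a threshold, and put $\theta_n=k_nr-\eta_n\ln2k_nr$. We call $F^{\rm(in)}$ and $F^{\rm(out)}$ Jost matrices if, for every constant column $x$, the following holds.

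1. The solution $\Phi x$ and its derivative are bounded at infinity if and only if $(F^{\rm(in)}x)_n=0$ in all closed channels.
2. In that case the closed components of $\Phi x$ tend to zero, and the open ones are

$$(\Phi x)_n=e^{-i\theta_n}(F^{\rm(in)}x)_n+e^{i\theta_n}(F^{\rm(out)}x)_n+o(1).\tag{4}$$

When all channels are open, this is the usual definition without the conventional constant phases. Otherwise it leaves some freedom, such as adding closed rows of $F^{\rm(in)}$ to the open rows, which does not affect the observables.

Up to these phases and the flux normalization, the $S$-matrix is the open-channel block of $F^{\rm(out)}[F^{\rm(in)}]^{-1}$. The bound states below the lowest threshold are the zeros of $\det F^{\rm(in)}$. Values at complex $E$ are obtained by analytic continuation.

## 4. Transformation of the Schrödinger equation

Fix a real energy $E_0$. We call a channel *lower*, *threshold* or *upper* if $E_n<E_0$, $E_n=E_0$ or $E_n>E_0$, respectively. All estimates will be uniform in a small closed disc around $E_0$, which we shrink a finite number of times.

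In the threshold channels we use the variables $(u_n,u_n')$. In the others we use

$$Y_n^\pm=\tfrac12\big(u_n\pm u_n'/ik_n\big),$$

where $k_n$ is holomorphic in the disc and $k_n(E_0)$ lies on the positive real or positive imaginary axis. Equation (2) becomes

$$Y'=A(E,r)Y,\qquad A\sim A_0+A_+,\qquad A_+=\sum_{p\ge1}A_p(E)\,r^{-p}.\tag{5}$$

The matrix $A_0$ is block-diagonal. Each non-threshold group gives two blocks $\pm ikI$, and each threshold group gives one block $\left(\begin{smallmatrix}0&I\\-k^2I&0\end{smallmatrix}\right)$. Different blocks of the same arrangement have disjoint spectra at $E_0$. By (B), $A_+$ does not mix arrangements, and neither will the transformations of this section.

For formal series $f=\sum_{p\ge1}f_pr^{-p}$ we use the complete norm

$$\|f\|=\sum_{p\ge1}|f_p|\frac{\sigma^p}{(p-1)!},\qquad 0<\sigma<\lambda,$$

where $|\cdot|$ is an operator norm. If $f$ starts with $r^{-M}$, then

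$$\|f'\|=\sigma\|f\|,\qquad \|fg\|,\ \|gf\|\le\frac1M\|f\|\,\|g\|.\tag{6}$$

The inequalities follow from $(p-1)!\,(q-1)!/(p+q-1)!\le1/p$. Equation (3) implies $|C_p|\le c\,p!/\lambda^p$, so that $\|A_+\|\to0$ as $\sigma\to0$.

A substitution $Y=Ty$ leads to $y'=By$ if

$$T'=AT-TB.\tag{7}$$

We solve this equation in formal series, in two steps.

**Separation of the blocks.** Let the superscripts d and o denote the block-diagonal and off-diagonal parts. Put $T=I+Q$ and $B=A_0+B_+$, with $Q$ off-diagonal and $B_+$ block-diagonal. Then Eq. (7) reads

$$B_+=(A_++A_+Q)^{\rm d},\qquad Q'-[A_0,Q]=(A_++A_+Q)^{\rm o}-Q\,(A_++A_+Q)^{\rm d}.\tag{8}$$

Since the spectra are disjoint, the commutator with $A_0$ is invertible on off-diagonal matrices within each arrangement. Let its inverse have norm at most $1/\sigma_0$. By Eq. (6), for $\sigma\le\sigma_0/2$ the operator $Q\mapsto Q'-[A_0,Q]$ has an inverse of norm at most $2/\sigma_0$.

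For sufficiently small $\sigma$, the second equation in (8) is therefore a fixed-point problem for a contraction of the ball $\|Q\|\le1$. Its solution is holomorphic in $E$, being a uniform limit of holomorphic iterates. From now on $\sigma$ is fixed.

The first coefficient of $B_+$ is $B_1=A_1^{\rm d}$. In a threshold block we also have $B_2=A_2$, because $A_1$ does not mix channels and $Q$ has no diagonal blocks.

**Reduction of a threshold block to a polynomial.** In such a block $A_0(E_0)$ is nilpotent. With the vector norm $|u|+(8/\sigma)|u'|$ we have $|A_0(E_0)|\le\sigma/8$, and hence $|A_0(E)|\le\sigma/4$ in a small disc.

Split $B_+=B_<+B_\ge$ into the terms with $p<M$ and $p\ge M$, where $M\ge3$. We seek a second transformation $I+Q$, with $Q$ starting at $r^{-M}$, that replaces the whole of $B_\ge$ by a single term $Hr^{-M}$. Take as the unknown

$$f=Q'+Hr^{-M}.$$

Every series $f$ starting at $r^{-M}$ determines $Q$ and $H$ uniquely, and $\|f\|=\sigma\|Q\|+\|Hr^{-M}\|$. The analog of Eq. (7) is

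$$f=[A_0,Q]+B_\ge+B_+Q-Q\big(B_<+Hr^{-M}\big).\tag{9}$$

On the ball $\|f\|\le1$, Eq. (6) bounds the norm of the right-hand side and its Lipschitz constant by

$$\frac12+\|B_\ge\|+\frac{2\|B_+\|+1}{\sigma M}\qquad\text{and}\qquad\frac12+\frac{2\|B_+\|+2}{\sigma M},$$

respectively. As $M\to\infty$, $\|B_\ge\|$ decreases to zero, uniformly in the closed disc by Dini's theorem. For large $M$, Eq. (9) thus has a solution holomorphic in $E$.

The product of the two transformations solves Eq. (7) formally. Appendix A converts the formal series into functions of $r$ that satisfy this equation up to $O(e^{-\sigma r/2})$. We obtain a holomorphic matrix $T(E,r)=I+O(1/r)$ such that, at large $r$, Eq. (5) is exactly equivalent to

$$y'=\big[B(E,r)+\Delta(E,r)\big]y,\qquad \Delta=O(e^{-\sigma r/2}),\tag{10}$$

where $\Delta=T^{-1}(AT-T'-TB)$. The matrix $B$ is block-diagonal. Its non-threshold blocks are

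$$\pm i\,(k-\eta/r)\,I+O(r^{-2}).\tag{11}$$

Its threshold blocks are *polynomials* in $1/r$ of the form

$$\begin{pmatrix}0&I\\ (Z/r-k^2)I+\hat C_2/r^2&0\end{pmatrix}+O(r^{-3}),\tag{12}$$

where $\hat C_2$ is the restriction of $C_2$ to the group. Only the $C_p$, the masses and the thresholds have entered the construction of $B$.

## 5. Exponentially small remainder

We now remove $\Delta$. Label the decaying and growing blocks of the upper channels by s and u, and all the other blocks by c. Let $P=P_{\rm s}+P_{\rm c}+P_{\rm u}$ be the propagator of $y'=By$.

Choose $0<\gamma\le\sigma/2$ smaller than $|k_n(E_0)|$ for all upper channels, and put $\epsilon=\gamma/3$. The eigenvalues of $A_0(E_0)$ in the blocks c have zero real part. For a small disc and large $r,t$, Gronwall's inequality therefore gives

$$|P_{\rm s}(r,t)|,\ |P_{\rm u}(t,r)|\le{\rm const}\;e^{-\gamma(r-t)}\quad(r\ge t),\qquad |P_{\rm c}(r,t)|\le{\rm const}\;e^{\epsilon|r-t|}.$$

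Call a continuous function *moderate* if $\|y\|_\epsilon=\sup_{r\ge R}e^{-\epsilon(r-R)}|y(r)|$ is finite. For such functions define

$$(\mathcal Ty)(r)=\int_R^rP_{\rm s}(r,t)\Delta(t)y(t)\,dt-\int_r^\infty(P_{\rm c}+P_{\rm u})(r,t)\Delta(t)y(t)\,dt.$$

The bounds above imply

$$|(\mathcal Ty)(r)|\le{\rm const}\;e^{-\gamma r}e^{\epsilon(r-R)}\|y\|_\epsilon,\tag{13}$$

with a constant independent of $R$. Hence $\mathcal T$ depends holomorphically on $E$ and has norm $O(e^{-\gamma R})$. We fix a large $R$.

A moderate $y$ solves Eq. (10) if and only if $y-\mathcal Ty$ is a moderate solution of $y'=By$. The latter solutions are $P(r,R)\xi$ with $\xi_{\rm u}=0$. The moderate solutions of Eq. (10) are thus exactly

$$y=(1-\mathcal T)^{-1}P(\cdot,R)\,\xi,\qquad \xi_{\rm u}=0,$$

and by Eq. (13) they behave as

$$y(r)=P_{\rm c}(r,R)\,\xi_{\rm c}+O(e^{-2\epsilon r}).\tag{14}$$

Extend the map $\xi\mapsto y(R)$ by the identity on the components u. The resulting matrix is $I+O(e^{-\gamma R})$ and has a holomorphic inverse. Every solution thereby acquires coordinates $\xi$ that are linear in $y(R)$ and holomorphic in $E$. A solution is moderate precisely when $\xi_{\rm u}=0$.

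Apply this to the columns of $\Phi$. We take $\xi_{\rm u}$ as the upper rows of $F^{\rm(in)}$. In a lower block, removing the scalar factor $e^{\pm i\theta}$ from Eq. (11) leaves an integrable coefficient. Such a block therefore has a holomorphic fundamental matrix $e^{\pm i\theta}[I+O(1/r)]$. Expanding $P_{\rm c}\xi_{\rm c}$ in these matrices gives the lower rows of $F^{\rm(out)}$ and $F^{\rm(in)}$. All these rows are holomorphic at $E_0$.

## 6. Factorization

It remains to analyse a threshold group. Let it contain $d$ channels of reduced mass $\mu$, and write $E=E_0-\kappa^2/2\mu$, so that $\kappa=\mp ik$.

In the block (12), eliminate the second half of $y=(y_1,y_2)$. This gives

$$y_1''=2\omega y_1'+(\kappa^2+Z/r+\beta)\,y_1,$$

where $\omega=O(r^{-3})$ and $\beta=\hat C_2/r^2+O(r^{-3})$ are holomorphic at $r=\infty$. Let $\Theta'=\omega\Theta$ with $\Theta(\infty)=I$. The substitution $y_1=\Theta w$ yields $(w,w')=[I+O(1/r)]\,y$ and

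$$w''=\Big[\kappa^2+\frac Zr+W\Big]w,\qquad W=\Theta^{-1}(\beta+\omega^2-\omega')\Theta=\sum_{p\ge2}\frac{W_p(E)}{r^p}.\tag{15}$$

Here $W_2=\hat C_2$. The series now converges, with $|W_{j+2}|\le c_1R_1^{\,j}$ for some constants $c_1$ and $R_1$.

Let $\Xi(E,r)$ be a $d\times2d$ matrix of independent solutions of Eq. (15), with energy-independent initial data at a fixed radius. One turn around $r=\infty$ multiplies $\Xi$ on the right by an invertible holomorphic matrix $\mathcal M(E)$. A branch of the logarithm chosen near the spectrum of $\mathcal M(E_0)$ gives a holomorphic matrix $\Lambda(E)$ with $\mathcal M=e^{2\pi i\Lambda}$. Then $\Xi\,r^{-\Lambda}$ is single-valued, and

$$e^{\kappa r}\,\Xi=\sum_{n=-\infty}^{\infty}h_n(\kappa)\,r^{\Lambda+n},\qquad |r|>R_1,\tag{16}$$

with coefficients $h_n$ holomorphic at $\kappa=0$.

The threshold part of $P_{\rm c}\xi_{\rm c}$, taken for all the columns of $\Phi$, corresponds to $w=\Xi X$. This defines a $2d\times N$ matrix $X(E)$ that is holomorphic at $E_0$.

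For $\mathrm{Re}\,\kappa\ge0$ and $\kappa\ne0$, put

$$\zeta=Z/2\kappa,\qquad \varphi(\kappa,r)=e^{-\kappa r}(2\kappa r)^{-\zeta}.$$

Appendix B defines a $d\times2d$ matrix $J(\kappa)$, the coefficient of $1/\varphi$ in $\Xi$. It is continuous in the punctured closed half-disc and holomorphic in the interior. For $k>0$ one has $1/\varphi(\mp ik,r)=e^{\pi\eta/2}e^{\mp i\theta}$. Equation (14) and Appendix B then show that both requirements of Sec. 3 are met, on either side of $E_0$, if the threshold rows are

$$F^{\rm(in/out)}=e^{\pi\eta/2}J(\mp ik)\,X(E).\tag{17}$$

To find $J$, substitute Eq. (16) into Eq. (15). For $n\ge1$ we get

$$h_n=h_{n-1}\rho_n+\sum_{j\ge0}W_{j+2}\,h_{n+j}\,q_n,\tag{18}$$

where

$$q_n=\big[(\Lambda+n)(\Lambda+n-1)\big]^{-1},\qquad \rho_n=\big[2\kappa(\Lambda+n-1)+Z\big]q_n.$$

Adding an integer $n_0$ to $\Lambda$ only renumbers the $h_n$. After this shift, $q_n=O((n+n_0)^{-2})$ and $\rho_n=O((n+n_0)^{-1})$. We take $n_0$ so large that $\Gamma(\Lambda)$ is regular and

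$$|\rho_n|\le\frac1{4R_1}\quad(n\ge1),\qquad \sum_{n\ge1}|q_n|\le\frac1{8c_1}.\tag{19}$$

Let us look for a solution of Eq. (18) in the form $b_n\rho_1\cdots\rho_n$. Since all functions of $\Lambda$ commute, it suffices that

$$b_n=h_0+\sum_{m=1}^n\sum_{j\ge0}W_{j+2}\,b_{m+j}\,\rho_{m+1}\cdots\rho_{m+j}\,q_m,\qquad n\ge0.\tag{20}$$

By Eq. (19), the double sum is an operator of norm at most $1/6$ on bounded sequences. Equation (20) has a unique bounded solution, and $b_n$ converges uniformly to a limit $b_\infty(\kappa)$. The equation contains no negative powers of $\kappa$. Hence $b_\infty$ is holomorphic in a *full* neighbourhood of $\kappa=0$, even in the presence of the Coulomb term.

The sequence so constructed is $h_n$ itself. Indeed, the difference $e_n=h_n-b_n\rho_1\cdots\rho_n$ obeys Eq. (18) with $e_0=0$, and $e_*=\sup_{n\ge0}(2R_1)^n|e_n|$ is finite. Equations (18) and (19) give $e_*\le(\frac12+\frac14)e_*$, so $e_*=0$.

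Now let $\kappa>0$. As $n\to\infty$,

$$\rho_1\cdots\rho_n=(2\kappa)^n\frac{\Gamma(\Lambda+\zeta+n)}{\Gamma(\Lambda+n)\Gamma(\Lambda+n+1)}\,\Omega=\frac{(2\kappa)^n}{n!}\big[I+O(1/n)\big]\,n^{\zeta-\Lambda}\,\Omega,$$

where $\Omega=\Gamma(\Lambda)\Gamma(\Lambda+1)\Gamma(\Lambda+\zeta)^{-1}$. Here $\Gamma(\cdot)^{-1}$ is the entire function $1/\Gamma$ of a matrix argument. Stirling's estimate carries over to matrices by Cauchy's integral formula.

Put $z=2\kappa r$. The terms of Eq. (16) with $n$ below any fixed bound grow at most polynomially in $r$, so they contribute $o(1)$ to $\varphi\,\Xi$. Therefore

$$\varphi\,\Xi=\sum_{n\ge1}\frac{e^{-z}z^n}{n!}\;b_n\big[I+O(1/n)\big]\Big(\frac nz\Big)^{\zeta-\Lambda}(2\kappa)^{-\Lambda}\,\Omega+o(1).$$

The Poisson weights concentrate on $|n-z|\le z^{2/3}$. The remaining terms sum to less than any power of $1/z$, because the other factors grow at most polynomially in $n$ and $z$. In the central range, $b_n\to b_\infty$ and $(n/z)^{\zeta-\Lambda}\to I$. Thus $\varphi\,\Xi$ has a limit, which by Appendix B is

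$$J(\kappa)=G(\kappa)\,(2\kappa)^{-\Lambda}\,\Gamma(\Lambda+\zeta)^{-1},\qquad G=b_\infty\,\Gamma(\Lambda)\,\Gamma(\Lambda+1).\tag{21}$$

By analyticity and continuity, this identity extends from $\kappa>0$ to $\mathrm{Re}\,\kappa\ge0$. Substituting it into Eq. (17), we have proved the following.

> **Main result.** Let (A), (B) and (C) hold. In a complex neighbourhood of any real energy $E_0$, the Jost matrices can be chosen so that their rows with $E_n\ne E_0$ are holomorphic in $E$, while the $d$ rows of each group with $E_n=E_0$ are
> $$F^{\rm(in/out)}=e^{\pi\eta/2}\,G(\mp ik)\,(\mp2ik)^{-\Lambda(E)}\,\Gamma\big(\Lambda(E)\pm i\eta\big)^{-1}X(E),\tag{22}$$
> with $\arg(\mp ik)=\arg k\mp\pi/2$. The $d\times2d$ matrix $G(\kappa)$ is holomorphic at $\kappa=0$. The $2d\times2d$ matrix $\Lambda(E)$ and the $2d\times N$ matrix $X(E)$ are holomorphic at $E_0$. The matrices $G$ and $\Lambda$ are constructed from the coefficients $C_p$, the masses and the thresholds alone. The rest of the interaction enters Eq. (22) only through $X$.

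## 7. Riemann surface and symmetry

Equation (22) continues the Jost matrices to the logarithmic Riemann surface around the threshold. A rotation $k\to ke^{i\pi}$ reverses the sign of $\eta$ and leaves $E$ unchanged. For the threshold rows this gives

$$F^{\rm(in)}(ke^{i\pi})=e^{-\pi\eta}F^{\rm(out)}(k).$$

The reflection symmetry known for short-range and Coulomb potentials thus survives for all the tails considered here.

After $m$ full turns of $k$, the only change in Eq. (22) is the insertion of $\mathcal M(E)^{-m}$ in front of $X$. The same three holomorphic matrices therefore describe all the sheets, of which there are in general infinitely many.

## 8. Power-series expansion

The functions in Eq. (22) have Taylor series

$$G=\sum_{n\ge0}G_n\kappa^n,\qquad \Lambda=\sum_{n\ge0}\Lambda_n(E-E_0)^n,\qquad X=\sum_{n\ge0}X_n(E-E_0)^n,\tag{23}$$

which converge geometrically on smaller discs. The coefficients $G_n$ and $\Lambda_n$ need to be found only once for a given tail. The $X_n$ play the role of the effective-range parameters. Around a real $E_0$ that is not a threshold, the Jost matrices themselves have convergent Taylor series.

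At a neutral threshold, $Z=0$, the result can be made more explicit. At $E=E_0$, Eq. (15) has a regular singular point at infinity. The distinct eigenvalues $s_j$ of $\Lambda(E_0)$ are therefore congruent, modulo integers, to the numbers

$$\tfrac12\pm\sqrt{\tfrac14+\nu},\qquad \nu\in\mathrm{spec}\,\hat C_2.$$

Let $\Pi_j(E)$ be the holomorphic spectral projector of $\Lambda(E)$ for the eigenvalues near $s_j$, and put $D_j=(\Lambda-s_j)\Pi_j$. Then

$$\kappa^{-\Lambda}=\sum_j\kappa^{-s_j}\,e^{-D_j\ln\kappa}\,\Pi_j.$$

Since $D_j(E_0)$ is nilpotent, $D_j^{2d}=O(\kappa^2)$. The coefficient of $(\ln\kappa)^m$ is thus $O(\kappa^{2\lfloor m/2d\rfloor})$, and Eq. (22) becomes

$$F^{\rm(in/out)}=\sum_j\kappa^{-s_j}\sum_{n\ge0}\ \sum_{0\le m<d(n+2)}f_{jnm}\,\kappa^n(\ln\kappa)^m,\qquad \kappa=\mp ik.\tag{24}$$

Treat $\ln\kappa$ as an independent variable. The function multiplying $\kappa^{-s_j}$ is then holomorphic for $|\kappa|\le\kappa_0$, with some $\kappa_0>0$, and entire in the second variable. Cauchy's inequalities give

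$$|f_{jnm}|\le{\rm const}(L)\,\kappa_0^{-n}L^{-m}\qquad\text{for every }L>0.$$

Hence **the series (24) converges absolutely for $0<|\kappa|<\kappa_0$ on every sheet.** It is also an asymptotic series. Along any ray, the terms with $n\ge n_1$ in the double sum total $O(|\kappa|^{n_1}|\ln\kappa|^{d(n_1+2)})$.

Suppose that every group at this threshold is neutral and has a purely centrifugal $\hat C_2$. Then the $s_j$ are integers, and by Cramer's rule each $S$-matrix element is a ratio of two convergent series in $k$ and $\ln k$. If the leading term of the denominator has no logarithm, a geometric series turns this ratio into a single series that converges for small $k>0$.

This applies, in particular, to a single channel with an interaction of order $r^{-3}$ or smaller and no zero-energy bound state or resonance. Under (A), the phase-shift expansions of Refs. [7, 8] are thus the first terms of convergent series.

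**Sharpness of condition (A).** The factor $n!$ in Eq. (3) cannot be replaced by $(n!)^\tau$ for any $\tau>1$. Take one channel with $\ell=0$ and

$$U(r)=\exp(-r^{1/\tau})\le\tau^{\tau n}(n!)^\tau r^{-n}.$$

This satisfies the weakened condition with all $C_p=0$. For $\Phi(0)=0$ and $\Phi'(0)=1$, Marchenko's representation [23] reads

$$2\kappa F^{\rm(in)}=1+\int_0^\infty\mathcal K(t)e^{-\kappa t}dt,\qquad \frac12\int_{t/2}^\infty U\,dr\le\mathcal K(t)\le{\rm const}\int_{t/2}^\infty U\,dr.$$

The lower bound is the first term of the iteration series for $\mathcal K$, all of whose terms are nonnegative when $U\ge0$. Consequently, $2\kappa F^{\rm(in)}$ has the asymptotic series $1+\sum_n(-\kappa)^nm_n/n!$, where

$$m_n=\int_0^\infty t^n\mathcal K(t)\,dt\ \ge\ \frac{2^n\tau}{n+1}\,\Gamma(\tau n+2\tau).$$

Its radius of convergence is zero. Asymptotic expansions in powers and logarithms are unique, so neither Eq. (24) nor Eq. (22) can hold for this potential.

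## 9. Analytic examples

**Centrifugal and Coulomb tails.** Let $W=\ell(\ell+1)/r^2$. The regular Coulomb solution is a Floquet solution with exponent $\ell+1$. Equation (20) then reduces to a first-order recurrence, with

$$\frac{b_\infty}{b_0}=\prod_{n\ge1}\frac{(\ell+1+n)(\ell+n)}{n\,(2\ell+1+n)}=\frac{\Gamma(2\ell+2)}{\Gamma(\ell+1)\Gamma(\ell+2)}.$$

For $b_0=1$, Eq. (21) gives the familiar Coulomb factor $\Gamma(2\ell+2)(2\kappa)^{-\ell-1}/\Gamma(\ell+1+\zeta)$.

If also $Z=0$ and $\ell$ is an integer, both solutions are single-valued in $r$. In the Riccati–Bessel and Riccati–Neumann basis, the entries of $J$ are constant multiples of $k^{-\ell-1}$ and $k^\ell$. These are the factors of Ref. [3], where the regular solution carries an additional normalization factor $k_n^{\ell_n+1}$.

**Coulomb plus polarization.** Let $W=\ell(\ell+1)/r^2+C/r^4$, and take $2\ell+1$ non-integer so that the Floquet multipliers are simple. For $C=0$, the Floquet solutions are $w_1=r^{\ell+1}(1+\dots)$ and $w_2=r^{-\ell}(1+\dots)$. Their product $\sum_na_nr^{n+1}$ obeys a third-order equation, which gives

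$$n\big[n^2-(2\ell+1)^2\big]a_n=2Z(2n-1)a_{n-1}-4k^2(n-1)a_{n-2},\qquad a_0=1.$$

For the perturbed Floquet solution $w$, integrate the identity $(w_2w'-w_2'w)'=Cw_2w/r^4$ around a circle. To first order, the exponent shifts by $Ca_2/(2\ell+1)$. The corresponding eigenvalue of $\Lambda$ is, modulo integers,

$$s(E)=\ell+1+\frac{C\,\big[3Z^2+4\ell(\ell+1)k^2\big]}{2\ell(\ell+1)(2\ell-1)(2\ell+1)(2\ell+3)}+O(C^2).\tag{25}$$

The exponent depends on the energy, so it cannot be replaced by a constant.

Equation (25) can be compared with two classical results. For $Z=0$, the first-order term multiplied by $-\pi/2$ is the leading polarization phase shift of Ref. [7]. For $Z=-2$ and $k=0$, it is minus the polarization quantum defect [24].

## 10. Conclusion

We have extended the factorization of the multi-channel Jost matrix from exponentially decaying and pure Coulomb tails to all multipole tails satisfying (A) and (B). The threshold singularity is contained in the explicit factor $e^{\pi\eta/2}(\mp2ik)^{-\Lambda}\Gamma(\Lambda\pm i\eta)^{-1}$, and everything else has a convergent Taylor series. Long-range couplings to other open and closed channels are included exactly. At neutral thresholds this proves the convergence of the expansions in $k$ and $\ln k$, under a condition on the tail that is sharp in the Gevrey scale.

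The result is local. It holds near every real energy and on the sheets reached by encircling the corresponding threshold. Unlike Ref. [3] for short-range potentials, we have not determined the size of the domain. We also give no numerical test of how quickly the series converge.

Equations (22) and (23) provide a parametrization with the exact threshold structure. It can be fitted to data for atomic, ionic and molecular collisions and then continued to nearby resonance poles.

## Appendix A. Summation of the formal series

For $\|f\|<\infty$ define

$$\hat f(t)=\sum_{p\ge1}f_p\frac{t^{p-1}}{(p-1)!},\qquad (\mathcal Lf)(r)=\int_0^\sigma\hat f(t)\,e^{-tr}dt.$$

On $[0,\sigma]$ we have $|\hat f|\le\|f\|/\sigma$. Differentiating $f$ multiplies $\hat f$ by $-t$, and products of series correspond to convolutions. Hence

$$(\mathcal Lf)'=\mathcal L(f'),\qquad \mathcal Lf\,\mathcal Lg-\mathcal L(fg)=O(e^{-\sigma r}),\qquad \mathcal L(r^{-p})-r^{-p}=O(e^{-\sigma r}).\tag{A1}$$

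The middle expression is an integral over the part of the square $[0,\sigma]^2$ where $t+t'>\sigma$.

The difference $\mathcal Lf-\sum_{p<n}f_pr^{-p}$ consists of the terms $p\ge n$ integrated over $t<\sigma$, minus the terms $p<n$ integrated over $t>\sigma$. In both ranges $(t/\sigma)^{p-1}\le(t/\sigma)^{n-1}$. Therefore

$$\Big|\mathcal Lf-\sum_{p<n}f_pr^{-p}\Big|\le\|f\|\,\frac{(n-1)!}{(\sigma r)^n}.\tag{A2}$$

Combining Eq. (A2) with Eq. (3) at $n=\lfloor\sigma r\rfloor$, we find

$$A-A_0-\mathcal LA_+=O(\sqrt r\,e^{-\sigma r})=O(e^{-\sigma r/2}).$$

Now define the function $T$ by applying $\mathcal L$ to the formal series $T-I$. In $B$, keep the terms with $p\le M$ unchanged and apply $\mathcal L$ to the rest, which vanishes in the threshold blocks. By Eq. (A1), the formal identity (7) becomes $AT-T'-TB=O(e^{-\sigma r/2})$. Equation (A2) gives $T=I+O(1/r)$ and the estimate in Eq. (11). All these operations preserve holomorphy in $E$.

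## Appendix B. Asymptotic amplitudes for Eq. (15)

Let $\kappa$ range over a compact subset of the punctured closed half-disc $\mathrm{Re}\,\kappa\ge0$. We seek a $d\times d$ solution $\psi=\varphi\,m$ of the adjoint equation $\psi''=\psi(\kappa^2+Z/r+W)$. Since

$$\varphi''=\big[\kappa^2+Z/r+\zeta(\zeta+1)/r^2\big]\varphi,$$

it suffices to solve

$$m(r)=I+\int_r^\infty\Big[\int_r^t\frac{\varphi(t)^2}{\varphi(t')^2}\,dt'\Big]\,m(t)\Big[W(t)-\frac{\zeta(\zeta+1)}{t^2}\Big]dt.\tag{B1}$$

Because $Z$ is real,

$$\mathrm{Re}(\kappa+\zeta/r)=\Big(1+\frac{Z}{2|\kappa|^2r}\Big)\mathrm{Re}\,\kappa\ge0$$

at large $r$, so $|\varphi|$ is non-increasing there. One integration by parts, using $(\varphi^{-2})'=2(\kappa+\zeta/r)\varphi^{-2}$, shows that the inner integral in Eq. (B1) is uniformly bounded.

The iterations therefore converge and give $m=I+O(1/r)$ and $m'=O(1/r)$. The solution is continuous in $\kappa$ and holomorphic for $\mathrm{Re}\,\kappa>0$. The same is true of the $r$-independent matrix

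$$J(\kappa)=\frac{\psi\,\Xi'-\psi'\,\Xi}{2\kappa},$$

which has rank $d$. It has the following three properties.

1. For $k>0$, we have $J(\kappa)/\varphi=\frac12(\Xi+\Xi'/\kappa)+O(1/r)(|\Xi|+|\Xi'|)$ at $\kappa=\mp ik$, and $|\varphi|$ is constant. Solving these two relations shows that $\Xi$ and $\Xi'$ are bounded and that
$$\Xi=\frac{J(-ik)}{\varphi(-ik,r)}+\frac{J(ik)}{\varphi(ik,r)}+o(1).$$

2. For $\kappa>0$, Eq. (B1) with the matrix factors in the opposite order gives $d$ independent decaying solutions of Eq. (15). Their Wronskians with $\psi$ vanish, so they make up the whole kernel of $J$. Thus $\Xi x$ decays if $Jx=0$. If $Jx\ne0$, the pair $(\Xi x,\Xi'x)$ is unbounded, since $\psi$ and $\psi'$ tend to zero.

3. For $\kappa>0$, the matrix $\chi=\varphi\,\Xi$ satisfies $2\kappa J=m[\chi'+2(\kappa+\zeta/r)\chi]-m'\chi$. If $\chi$ has a limit $\chi_\infty$, then $\chi'\to2\kappa(J-\chi_\infty)$. This limit must vanish, and so $\chi_\infty=J$.

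## References

[1] H. A. Bethe, Phys. Rev. **76**, 38 (1949).

[2] M. H. Ross and G. L. Shaw, Ann. Phys. **13**, 147 (1961).

[3] S. A. Rakityansky and N. Elander, J. Phys. A **44**, 115303 (2011).

[4] S. A. Rakityansky and N. Elander, J. Math. Phys. **54**, 122112 (2013).

[5] Y. Mvondo-She, arXiv:2605.28859 (2026).

[6] B. Wu, W.-J. Wang, M.-L. Du, F.-K. Guo and H.-J. Jing, arXiv:2610.32139 (2026).

[7] T. F. O'Malley, L. Spruch and L. Rosenberg, J. Math. Phys. **2**, 491 (1961).

[8] B. R. Levy and J. B. Keller, J. Math. Phys. **4**, 54 (1963).

[9] M. Gailitis and R. Damburg, Proc. Phys. Soc. **82**, 192 (1963).

[10] S. Fubini and R. Stroffolini, Nuovo Cimento **37**, 1812 (1965).

[11] N. A. W. Holzwarth, J. Math. Phys. **14**, 191 (1973).

[12] M. J. Cavagnero, Phys. Rev. A **50**, 2841 (1994).

[13] B. Gao, Phys. Rev. A **58**, 1728 (1998).

[14] S. Mano, H. Suzuki and E. Takasugi, Prog. Theor. Phys. **95**, 1079 (1996).

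[15] H. van Haeringen and L. P. Kok, Phys. Rev. A **26**, 1218 (1982).

[16] B. Gao, arXiv:2008.08018 (2020).

[17] J. Müller and A. Strohmaier, arXiv:1205.0236 (2012).

[18] W. Wasow, *Asymptotic Expansions for Ordinary Differential Equations* (Interscience, 1965).

[19] W. Balser, *Formal Power Series and Linear Systems of Meromorphic Ordinary Differential Equations* (Springer, 2000).

[20] M. Klimeš, arXiv:1301.5228 (2013).

[21] F. Naundorf, SIAM J. Math. Anal. **7**, 157 (1976).

[22] R. Schäfke and D. Schmidt, SIAM J. Math. Anal. **11**, 848 (1980).

[23] V. A. Marchenko, *Sturm–Liouville Operators and Applications* (Birkhäuser, 1986), Sec. 3.1.

[24] M. J. Seaton, Rep. Prog. Phys. **46**, 167 (1983).
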